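# Discharging with boundary words on planar graphs: application to the Erdős–Gyárfás conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Gyárfás conjectured that every graph with minimum degree at least 3 has a cycle whose length is a power of 2. We prove this for all planar graphs: there is always a cycle of length 4, 8, 16, 32, 64 or 128. The proof is by discharging, with the neighborhood of each face written as a circular word. It does not use a computer.

&nbsp;

A discharging proof lists configurations that a counterexample cannot contain, and then shows by counting that one of them occurs. When a face can be surrounded in many ways, the counting becomes the hard part. La and Valicov [7] organized it by encoding the neighborhood of a face as a circular word. Excluded configurations become forbidden subwords, the rules become a dictionary of charges, and the words that remain negative are repaired in a later round. They applied this to 2-distance coloring, with a program that runs through the words of 8-faces.

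We carry this idea over to a problem on cycle lengths. Faces of all lengths now matter, so the words cannot be listed. Instead we add a second column to the dictionary, which records how much a letter can lengthen a cycle. We then show that a long face that pays too much lies in a cycle of forbidden length.

Erdős and Gyárfás [3] conjectured that every graph with minimum degree at least 3 contains a cycle whose length is a power of 2. The conjecture is open. It holds for graphs of large average degree (Liu and Montgomery [8]), for $P_{13}$-free graphs [6], and for graphs with at most 40 vertices [2]. Among planar graphs, Daniel and Shauger [1] settled the claw-free case. The closest earlier work is the following theorem, proved by discharging with computer assistance.

**Theorem 1** (Heckman and Krakovski [5])**.** *Every 3-connected cubic planar graph contains a cycle of length $2^m$ for some $m\le 7$.*

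We remove both the connectivity assumption and the degree assumption. Our proof does not use Theorem 1.

**Theorem 2.** *Every planar graph with minimum degree at least 3 contains a cycle of length $2^m$ for some $2\le m\le 7$.*

In Section 1 we replace Theorem 2 by a statement that supports induction across separations of order at most three. Section 2 studies a minimal counterexample. Section 3 contains the discharging, in three rounds, and Section 4 discusses the bound on $m$.

**Notations.** Graphs are finite and simple. We write $d(v)$ for the degree of a vertex and $|f|$ for the length of a face.

- A cycle is *bad* if its length is 4, 8, 16, 32, 64 or 128.
- A vertex is *major* if its degree is at least 4, and *minor* otherwise.
- Two faces *meet* if they share a vertex. They are *adjacent*, or *neighbors*, if they share an edge.
- The words *triangle*, *pentagon*, *hexagon*, *heptagon* and *$j$-face* refer to inner faces.
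- An inner face of length at most 7 is *small*. All other faces, including the outer one, are *large*. A face is *long* if it is the outer face or has length at least 11.
- If a triangle $T$ is adjacent to a face $f$, we call it a triangle *of* $f$. The common edge is its *base* and the third vertex is its *apex*. It *leans* on $f$ if the apex is minor.

## 1 Useful observations and lemmata

We need three plane graphs. The last two appear in Exoo's constructions [4].

- $H_3$ is a triangle.
- $H_7$ is a pentagon $x_1\dots x_5$ with one triangle glued outside along $x_1x_2$ and another along $x_3x_4$.
- $H_{15}$ is a 9-face with two copies of $H_7$ glued outside, each along its outer path of length 3 between the two apexes. On the 9-face, the two glued paths are separated by paths of lengths 1 and 2.

Each of these graphs has exactly three vertices of degree 2. They cut the outer cycle into three *sides*, of lengths $(1,1,1)$, $(2,2,3)$ and $(3,3,5)$ respectively.

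**Observation 1.** *The ends of a side of length $s$ are joined by paths of all lengths $s,\dots,s+3$ in $H_7$, and of all lengths $s,\dots,s+8$ in $H_{15}$.*

Indeed, in $H_7$ the two apexes are joined by paths of lengths 3 to 6, and $x_5$ is joined to each apex by paths of lengths 2 to 6. In $H_{15}$ this gives lengths 5 to 13 for the longest side. For each of the other two sides, it gives 3 to 7 through one copy of $H_7$ and 7 to 14 through both.

A *patch* is a 2-connected plane graph with no bad cycle, no two adjacent major vertices, and at most three vertices of degree 2, all of which lie on the outer face.

**Theorem 3.** *The only patches are $H_3$, $H_7$ and $H_{15}$.*

*Proof of Theorem 2 from Theorem 3.* Take a counterexample and pass to a minimal subgraph with minimum degree at least 3. As observed by Markström [9], its major vertices are pairwise non-adjacent, since an edge between two of them could be deleted. An end-block is 2-connected and has at most one vertex of degree 2. Drawn with that vertex on the outer face, it is a patch different from $H_3$, $H_7$ and $H_{15}$. ∎

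## 2 Structural properties of a minimal counterexample

Let $K$ be a counterexample to Theorem 3 with the fewest edges.

**Lemma 1.** *Let $H$ be a connected subgraph of $K$ with fewer edges. Let $U$ be a set of at most three vertices on the outer face of $H$, such that all other vertices have degree at least 3 in $H$. Then either $H$ is a tree, or $|U|=3$ and $H$ is one of $H_3,H_7,H_{15}$ with at most one pendant edge added at each vertex of degree 2.*

*Proof.* By minimality, every 2-connected subgraph of $H$ has at least two vertices of degree 2. So every end-block of $H$ contains a vertex of $U$ that is not a cut vertex, unless $H$ is a single block.

Let $B$ be a 2-connected block. Each vertex of degree 2 in $B$ is in $U$ or separates a vertex of $U$ from $B$. Hence $B$ is a patch. By minimality it is one of the three graphs, and its three vertices of degree 2 account for all of $U$. A second 2-connected block would require a fourth vertex in $U$. So whatever hangs from $B$ is a tree with a single vertex of $U$, that is, an edge. ∎

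**Lemma 2.**

(a) *Two inner faces that meet share exactly one vertex or exactly one edge.*

(b) *Three inner faces that pairwise meet either have a common vertex, or surround a copy of $H_3$, $H_7$ or $H_{15}$, each face containing one side. The copy is $H_3$ if one of the three faces is small. It is not $H_{15}$ if one of them has length at most 15.*

*Proof.* Draw a closed curve through the faces that meets $K$ only in two common vertices (for (a)), or in one common vertex of each pair (for (b)). Apply Lemma 1 to the part of $K$ on its bounded side.

In (a) this part is a tree, hence an edge. So any two common vertices are the ends of a common edge. In (b), if the part is a tree, then the three boundary paths in it have a common vertex. Otherwise the faces surround one of the three graphs, and the last two claims follow from Observation 1. ∎

We write $[f_1+\dots+f_j]$ for the length of the boundary of a union of faces. It equals $\sum|f_i|$ minus twice the number of shared edges. In every such expression below the union is a closed disc, so its boundary is a cycle. Unless we comment on it, this follows from two remarks.

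- Let two faces, one of them small, meet the same inner face $f$. By Lemma 2 they are disjoint, unless they have a common vertex on $f$ or they and $f$ are the three neighbors of a triangle.
- A face that contains a minor vertex of a triangle is adjacent to that triangle.

A triangle with a major base vertex always leans, because major vertices are non-adjacent.

**Lemma 3.**

(a) *No two triangles, no two pentagons, and no triangle and heptagon are adjacent.*

(b) *A pentagon has at most two triangles, a hexagon has at most one, and a heptagon is adjacent to at most two pentagons.*

(c) *If a minor vertex lies on a triangle and a pentagon, its third face is large. If it lies on a triangle and a hexagon, its third face is a hexagon or large.*

(d) *No two 9-faces are adjacent. No minor vertex lies on a 9-face, a 10-face and a triangle.*

*Proof.* In each case the union of the faces involved is bounded by a cycle of length 4, 8 or 16. ∎

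We now name some local configurations. Here $P,P'$ are pentagons and $T,T'$ are triangles.

- A major vertex *supports* $P$ if it lies on the base of a triangle of $P$.
- A vertex of degree 4 is *silent* for a non-triangular face $f$ if its faces are, in cyclic order, $(f,P,T,g)$ for some $g$, or $(f,T,P,T')$.
- A vertex of degree 4 with faces $(h,P,T,P')$ is *tight*. It is *weak* if $h$ is a hexagon.
- A vertex of a pentagon or hexagon is *tied* if it is minor and lies on the base of one of its triangles.
- An edge of $P$ is a *sponsor* if one end lies on a base with two minor ends, and the other end lies on no base. If $P$ has a second triangle, this is the *far triangle* of the sponsor.
- Let $P=x_1\dots x_5$ have triangles on $x_1x_2$ and $x_3x_4$, with $x_1$ weak and $x_3$ minor. We call $P$ *deficient* at $x_1$ if $x_4$ is minor or the face across $x_4x_5$ is a hexagon.

**Lemma 4.** *Let $v$ be weak, with faces $(h,P,T,P')$. Let $F$ be the third neighbor of $T$, and let $d,d'$ be the neighbors of $h$ that follow $P,P'$.*

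(a) *$F$ is long.*

(b) *If a second vertex $w$ supports $P$ through a triangle $T_2$, then the other neighbor $g$ of $T_2$ at $w$ is large. In particular $w$ is not tight.*

(c) *If $P$ and $P'$ are both deficient at $v$, then $d$ and $d'$ are long, and $h$ has no other weak vertex of this kind.*

*Proof.* (a) $F$ is large by Lemma 3(c). If it is inner, then $[F+P+h]=|F|+7$, and adding $T$ gives $|F|+6$.

(b) If $g$ is inner, then $[P+h+P'+T_2+g]=|g|+11$, and adding $T$ lowers this by 1.

(c) The faces $d,d'$ are not both hexagons, since otherwise $[h+P+d+d'+T]=16$. Suppose that $d$ is a hexagon, so that $d'$ is large. Let $T_2,T_3$ be the second triangles of $P,P'$. Then $T_2$ leans on $P$.

The apex of $T_3$ is not on $d$. Otherwise it is major, one of $F,d'$ is inner, and $F,P,d$ or $h,d,d'$ contradict Lemma 2(b). Hence $[h+d+P+P'+T_2+T_3]=16$, a contradiction.

So $d$ and $d'$ are large. If $d$ is inner, then $[d+P+h+T]=|d|+6$, and adding $P'$ gives $|d|+7$. The same holds for $d'$. A second such vertex would lie between the last two neighbors of $h$. Then $h$, four pentagons and two triangles would be bounded by a 16-cycle. ∎

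A hexagon $f$ is *poor* if its neighbors are, in cyclic order, $T,b,c,e,d,a$, where $T,b,c,e,d$ have lengths $3,6,6,6,5$, the face $a$ is large, and all vertices of $f$ not on $a$ are minor. We call $c$ a *relay* of $f$.

If a pentagon $f$ has no triangle and has four consecutive hexagonal neighbors $f_1,\dots,f_4$ separated by minor vertices, we also call $f_2$ and $f_3$ *relays* of $f$.

**Lemma 5.** *Let $h$ be a relay of $f$, with neighbors $x,f,y,g_1,g_2,g_3$ in cyclic order. If $h$ has a triangle, this triangle is $g_2$ and its apex is major. Each $g\in\{g_1,g_3\}$ is long, or else the vertex of $h$ between $g$ and $\{x,y\}$ is major and not silent for $h$.*

*Proof.* If $f$ is poor, take $x=b$ and $y=e$, and put $W=f+b+c+d$ and $f^*=d$. If $f$ is a pentagon, take $h=f_2$, $x=f_1$ and $y=f_3$, and put $W=f+f_1+f_2+f_4$ and $f^*=f_4$. In both cases $[W]=15$.

Let $T'$ be a triangle of $h$. It is not adjacent to $x$: in the poor case $x$ already has a triangle, and in the other case $[f+f_1+f_3+f_4+T']=16$. As $[W+T']\neq16$, the apex of $T'$ lies on $f^*$. This face is disjoint from $h$, so the apex is major and the base vertices are minor. Thus $T'\neq g_3$. Also $T'\ne g_1$, since the apex of $g_1$ would be a vertex of $y$ not on $f^*$.

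Now let $g$ follow $u\in\{x,y\}$ at the vertex $z$ of $h$, and let $u'$ be the other member of $\{x,y\}$. If $z$ is silent for $h$, then $g$ is a pentagon, some triangle $T'$ is adjacent to $g$ and $u$, and $[h+g+u+T'+u']=16$.

Suppose that $z$ is minor. If $|g|=6$ then $[h+u+g+u']=16$. If $|g|=10$ then $[h+u+g]=16$. For the remaining lengths the following unions have boundary 16.

| length of $g$ | $f$ a pentagon | $f$ poor, $g=g_1$ | $f$ poor, $g=g_3$ |
|---|---|---|---|
| 5 | $x+f+y+g$ | $x+f+y+g+T$ | $x+f+y+g+T$ |
| 7 | $h+u'+f+g$ | $h+x+f+g+T$ | $h+f+g+T$ |
| 9 | $h+u+g+f$ | $y+g+d$ | $h+x+g+T$ |

∎

A *source* of a hexagon is an edge shared with a large face, a major vertex of it that is not silent for it, or the apex of its triangle if that apex is major.

**Lemma 6.** *Let $f$ be a hexagon with a triangle.*

(a) *Suppose that a vertex of degree 4 has faces $(f,P,T',g)$ with $g$ small. Let $P,k_1,k_2,k_3,k_4,g$ be the neighbors of $f$ in cyclic order. Then one of $k_1,k_4$ is large. Moreover, one of $k_2,k_3$ is large or the vertex between them is a source.*

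(b) *If $f$ has at most one source, then $f$ is poor.*

*Proof.* (a) By Lemma 3, $|g|\in\{5,6\}$ and the triangle of $f$ is $k_2$ or $k_3$. One of $[f+P+g]$ and $[f+P+g+T']$ equals 12, so neither $k_2$ nor $k_3$ is a hexagon. If the vertex between them is minor, then one of them is large by Lemma 3(c). If it is major, it is not silent for $f$.

Suppose that $k_1$ and $k_4$ are small, and let $s=|k_1|+|k_4|\in\{11,\dots,14\}$. We have $[f+P+k_1+k_4]=s+3$, and adding $T'$ gives $s+4$. So $s\ne12,13$. If $s=14$ then $[f+k_1+k_4]=16$. If $s=11$ then $|k_4|=5$, $|g|=6$ and $[f+P+k_1+g+k_4]=16$.

(b) Let the neighbors be $T,b,c,e,d,a$, where $T$ is the triangle, and write $\bar g=|g|-6$. By (a), each major vertex of $f$ is a source or lies on a large neighbor. So there is at most one irregularity: a large neighbor (with arbitrary degrees at the ends of its edge), a major vertex of $f$, or a major apex. By symmetry there are three cases.

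*Case 1: the irregularity, if any, is $a$, an end of the edge shared with $a$, or the apex.* Then $|b|=6$. We have
$$[f+b+c+d]=16+\bar c+\bar d,\qquad [f+b+e+d]=16+\bar e+\bar d,$$
and adding $T$ lowers each by 1. Also $[f+c+d]=14+\bar c+\bar d$. Hence $\bar c+\bar d<0$, and then $\bar e+\bar d<0$. Since pentagons are not adjacent, $|e|=6$ and $|d|=5$. From $[b+c+e+d]=11+|c|$ we get $|c|=6$.

If $|a|=6$ then $[f+a+c+e]=16$. If $|a|=7$ then $[f+a+c+T]=16$. If $|a|=5$ then both ends of its edge would be major. So $a$ is large and $f$ is poor.

In the other two cases, $a$ and $b$ are adjacent hexagons.

*Case 2: the irregularity is $d$, or the vertex between $d$ and $e$.* Put $s=\bar c+\bar e$. Then $[f+a+c+e]=16+s$, $[a+b+c+e]=18+s$ and $[f+b+c+e]=14+s$. Adding $T$ lowers the first two by 1. This excludes every $s\in\{-2,\dots,2\}$.

*Case 3: $e$ is large.* Argue in the same way with $s=\bar c+\bar d$ and the unions $f+b+c+d$, $d+a+b+c$ and $f+c+d$. ∎

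**Lemma 7.** *Let a sponsor of a pentagon $P$ lie on a large inner face $F$, and let $y$ be the apex of its far triangle. Every inner face that contains $y$ and meets $F$ is large and adjacent to $P$. Moreover, $y$ is not the apex of the far triangle of another sponsor on $F$.*

*Proof.* If $y$ is minor, this follows from Lemmas 2 and 3. Otherwise $P$ and its triangles form a copy $X$ of $H_7$, surrounded by $F$ and two large faces $A_1,A_2$ that contain $y$. One of these, say $A$, is inner.

Suppose that another inner face $G$ contains $y$ and meets $F$. The boundary of $A$ consists of a side of $X$, the sets $A\cap F$ and $A\cap G$, and one more path. Since $G$ is not one of the three faces around $X$, Lemma 2(b) shows that this path is trivial or a side of $H_3$, $H_7$ or $H_{15}$. So $|A|\le8$, or $|A|\le10$ and $A$ lies along $H_{15}$. Both are impossible.

If a second copy $X'$ had the same vertex $y$, then an inner face around $X'$ containing $y$ would be $A_1$ or $A_2$. It would consist of a side of $X$, a side of $X'$ and at most one more edge, and so would not be large. ∎

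## 3 Discharging procedure

**Charge distribution.** Give charge $2d(v)-6$ to each major vertex, 0 to each minor vertex, and $|f|-6$ to each inner face. Give the outer face $O$ the charge $|O|$. If $K$ has $j\le3$ vertices of degree 2, Euler's formula shows that the total charge is
$$2j-6\le0. \tag{1}$$
We move the charges so that all become non-negative, and then show that they are not all zero.

### 3.1 First round: vertices to faces

**R0.** Let $v$ be a major vertex.

(a) To each pentagon that it supports, $v$ gives 1 if $v$ is tight, 2 if both edges of the pentagon at $v$ are bases, and $\frac32$ otherwise.

(b) To every other incident non-triangular face, $v$ gives $\frac12$, unless it is silent for that face.

(c) Let $T$ be a triangle at $v$ whose two edges at $v$ are on no pentagon. If the face across the third edge of $T$ is a hexagon, $v$ gives it $\frac12$. Otherwise $v$ gives $\frac14$ to each of the other two neighbors of $T$.

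If $d(v)=4$ and $v$ supports no pentagon, it gives four times $\frac12$. If it supports a pentagon, it gives $1+1$, or $2$, or $\frac32+\frac12$.

Let $d(v)\geq5$. Suppose that $p$ of its faces are pentagons and that $q$ are triangles between two of these pentagons. Then $v$ gives at most $(d(v)+p+q)/2$. This is at most 4 if $d(v)=5$, and at most $d(v)\le 2d(v)-6$ if $d(v)\ge6$.

So all vertices end with non-negative charge. A vertex of degree at least 5 that has a triangle between two large faces ends with positive charge.

### 3.2 Second round: faces to small faces

**R1.** A triangle receives 1 across each of its edges.

**R2.** A pentagon $P$ receives $\frac12$ across each edge shared with a heptagon or a large face $F$, with three exceptions.

(a) It receives nothing if both ends of the edge are tied.

(b) Across a sponsor it receives $\frac32$ if $P$ has two triangles, and 1 if $P$ has one triangle and $F$ is long.

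(c) It receives nothing if $F$ is a 9-face, an end of the edge is tied by a triangle with a major base vertex, and no other triangle leans on $P$.

**R3.** Across each edge shared with a large face $F$, a hexagon receives $\frac12$ if it has a triangle. It receives $\frac14$ if it has no triangle and $F$ is long.

**R4.** A relay of $f$ gives $\frac12$ to $f$.

**R5.** Let $v$ be weak, with faces $(h,P,T,P')$. If $P$ or $P'$ is deficient at $v$, the third neighbor of $T$ gives $\frac12$ to one deficient pentagon. If both are deficient, $h$ gives $\frac12$ to the other one.

**Lemma 8.** *Every small face ends with non-negative charge.*

*Proof.* Triangles end with 0. A heptagon pays at most two pentagons.

*Hexagons.* A hexagon with a triangle receives $\frac12$ from each source. By Lemma 6(b) it receives at least 1, counting R4 if it is poor. It remains to pay for R4 and R5.

By Lemma 5, a relay without a triangle receives at least $\frac14$ on each side, and a relay with a triangle has three sources. If a hexagon is a relay of two faces, Lemma 5 shows that the two triples $x,f,y$ are disjoint and separated by two major vertices, which give it 1. A hexagon that pays by R5 is not a relay and pays only once, by Lemma 4(c). It receives $\frac14+\frac14$ if it has no triangle. Otherwise it has three sources by Lemma 6(a).

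*A pentagon without triangles* needs 1. Each major vertex, and each edge shared with a heptagon or a large face, brings $\frac12$. If there is at most one of these, the pentagon has two relays.

*A pentagon $P$ with one triangle* needs 2. Let its neighbors be $T,a,c,d,b$ in cyclic order.

- Suppose that both base vertices are minor. Then $a$ and $b$ are large. If $b$ is long, it gives 1. Otherwise $c$ is not a hexagon, since we would have $[b+P+c]=|b|+7$ and $[b+P+c+T]=|b|+6$. Then $b$ and $c$ give $\frac12$ each. Likewise $a$ and $d$ together give at least 1.
- Suppose that the vertex $v$ between $T$ and $b$ is major. Then $a$ is large and $v$ gives at least 1. If $|a|=9$, neither $d$ nor $b$ is a hexagon, as each would give a 16-cycle with $a+P$. So they give $\frac12$ each. Otherwise $a$ gives $\frac12$, and we are done unless $v$ is tight, with second pentagon $P'$. In that case another $\frac12$ arrives unless $c,d,b$ are hexagons separated by minor vertices. But then $[P+c+d+b+P']=16$.

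*A pentagon $P$ with two triangles* needs 3. If the bases share a vertex, this vertex gives 2, and the two large faces at the tied vertices give $\frac12$ each. Otherwise let $P=x_1\dots x_5$, with bases $x_1x_2$ and $x_3x_4$.

- Suppose that $x_2$ is major (the case of $x_3$ is symmetric). It gives at least 1, and $x_2x_3$ brings $\frac12$. If $x_4$ is minor, the sponsor $x_4x_5$ brings $\frac32$. If $x_4$ is major, it gives at least 1, and $x_5x_1$ brings $\frac12$.
- Suppose that $x_2$ and $x_3$ are minor. Then $x_1$ and the edge $x_5x_1$ together bring at least $\frac32$, unless $x_1$ is weak, in which case they bring 1. The same holds for $x_4$ and $x_4x_5$. If $x_1$ is weak, then $x_4$ is not tight, by Lemma 4(b). So either $x_4$ and $x_4x_5$ bring 2, or $P$ is deficient and R5 applies. ∎

### 3.3 Third round: long faces to 9-faces and 10-faces

**Encoding a face.** Let $F$ be a large inner face. Label each edge of $F$ by `t`, `p` or `h` if the face across it is a triangle, a pentagon or a hexagon, and by `o` otherwise. This gives a circular word. Let $k$ be the number of letters `t`.

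- A *cut* is a major vertex of $F$ that is not silent for $F$. It gives $F$ at least $\frac12$.
- A *run* is a maximal sequence of consecutive letters `t`, `p`, `h` with no cut inside. Consecutive letters of a run share a minor vertex, except at silent vertices. These occur only in `tt`, `pp` and `ph`.
- An *open end* is an end of an edge `t` at which its run stops.
- An integer $j$ is a *detour* if $K$ has a cycle of length $|F|+j$. So $|F|+j$ is never a bad length.

**R6.** Let $N$ be a 9-face or a 10-face with negative charge after the second round. An edge $e$ of $N$ labelled `o` is *eligible* in the following cases.

- $|N|=9$, some end of $e$ is a minor open end, and $e$ does not lie directly between two runs ending in `pt` and starting with `tp`.
- $|N|=10$, and both ends of $e$ are minor open ends.

The *triangles of $e$* are the triangles at these open ends. The face across an eligible edge $e$ gives $\frac12$ to $N$ if $|N|=9$ and some triangle of $e$ has no other neighbor of length 9 or 10. Otherwise it gives $\frac14$.

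The paying face is long. This follows from Lemma 3, except when both faces have length 10. In that case their union with the two triangles of $e$ has boundary 16. In the word of the paying face, we relabel $e$ as `n`.

The *items* of $F$ are its letters `p`, `h`, `n`, and one item for each subword `tt`, represented by the pentagon at the silent vertex. Two items *conflict* if their faces meet outside $F$. By Lemma 2, this happens only when they are consecutive at a minor vertex, when they are adjacent to the same triangle of $F$, or when they are two letters `n` separated by a side of a copy of $H_7$.

The *weight* of a letter is the length of its face minus 2, increased by 1 for a sponsor with a far triangle. Its *gain* is its weight minus the number of triangles of $F$ adjacent to its face. We give `tt` gain 2. This yields the following dictionary.

| item | gain | $F$ pays at most |
|---|---|---|
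| `p` with no tied end | 3 | $\frac12$ |
| `p` with one tied end, not a sponsor | 2 | $\frac12$ |
| `p` with two tied ends | 1 | 0 |
| sponsor without far triangle | 2 | 1, or $\frac12$ if $F$ is not long |
| sponsor with far triangle | 3 | $\frac32$ |
| `h` with no tied end | 4 | $\frac12$ |
| `h` with a tied end | 3 | $\frac12$ |
| `tt` | 2 | 0 |
| `n` | 5 or 6 | $\frac12$ |

Besides this, $F$ pays 1 for each `t`, and possibly some payments under R5, which only long faces make.

**Lemma 9.** *If pairwise non-conflicting items have total gain $\Gamma$, then every integer in $[\Gamma,\Gamma+k]$ is a detour.*

*Proof.* Add to $F$ the faces of the chosen letters and their far triangles. The union is a disc by Lemmas 2 and 7. Each triangle of $F$ may then be added independently. It changes the length by $-1$ if it is adjacent to a chosen face, and by $+1$ otherwise. For `tt`, the two triangles and the pentagon give the detours $0,\dots,4$. ∎

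We may also leave out far triangles. In the same way, any leaning triangle of a pentagon that is not a letter raises its weight to 4. It can be used together with every face that is not adjacent to it. A sponsor may be used together with a letter `h` that follows it at a minor vertex, and their total gain then drops by 2.

**Lemma 10.** *Every 10-face ends with non-negative charge.*

*Proof.* The face has charge 4, and 6 is not a detour.

A sponsor with a far triangle gives the detours $0,\dots,4$, and gives 6 if it is followed by `h`. So there is no other item and at most one more triangle, and the face pays at most $\frac72$. Assume that there is no such sponsor.

- Let $k\le1$. Two pentagons must conflict, so there is at most one `p`, or exactly two in a subword `ptp`. Two consecutive letters `h` are separated by a cut. So the number of paid letters other than `t`, minus the number of cuts, is at most 6.
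- Let $k\in\{2,3\}$. By Lemma 9 no item has gain 4, and any two paid letters conflict. So at most two of them are paid.
- Let $k=4$. Every item has gain 1, so none is paid.

In these cases the net payment is at most 4. If $k=5$ there is no item, so each major vertex is a cut, and the face pays 5. With two cuts we are done. With one cut there are at least three eligible edges, and with none there are five. ∎

**Lemma 11.** *Every 9-face $N$ ends with non-negative charge. Suppose that R6 applies to $N$, that one run is `tpt`, and that the other runs are single letters `t`. Then $N$ ends with positive charge.*

*Proof.* The face has charge 3, and 7 is not a detour. We may assume that R6 applies.

Each open end brings a *credit* of $\frac12$, unless it is an end of the edge excluded in R6. Indeed, it is a cut or it is followed by an eligible edge. If that edge brings only $\frac14$, then the other end of the triangle is major by Lemma 3(d), and R0(c) supplies the remaining $\frac14$. Two open ends bring the same credit only if they are equal or joined by an edge. We show that payments minus credits are at most 3.

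*Case 1: `tt` occurs.* It gives the detours $0,\dots,4$, so there is no other item and $k\le4$. If $k=4$ there are three credits.

*Case 2: there is no `tt`, and no letter has a tied end.* We claim that any three consecutive paid letters other than `t` have a cut between two of them. Suppose not. The outer two are of the same type, since $3+4=7$. The word `ppp` needs two adjacent major vertices. A silent vertex in `ph` gives the detour 7, and so does `hph`. In `php` and `hhh` the middle hexagon is paid, so it has a triangle. In `php` the three faces and this triangle give 7. In `hhh` the triangle, the middle hexagon and an end hexagon not adjacent to the triangle give 7. This proves the claim.

Let $m$ be the number of paid letters other than `t`, minus the number of cuts between two such letters.

- If $k=0$, then $m\le6$.
- If $k=1$, then $m\le6$ and there are two credits.
- If $k=2$, the triangles leave two stretches, with seven edges in total. If only one stretch has a paid letter, then $m\le5$ and there are three credits. If both do, then $m\le6$ and there are four credits.
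- If $k\ge3$, then $k\le6$ and there are $k$ credits. By Lemma 9 there is at most one item, and none if $k\geq 4$.

*Case 3: some `h` has a tied end, and no `p` has.* This hexagon gives the detours 3 and 4, so every other item conflicts with it. Applying the same to a hexagon on the other side of its triangle, we see that there are at most two items. Also $k\le3$. If $k=3$, some triangle forms a run by itself, and it brings two credits.

*Case 4: some run $W$ contains a `p` with a tied end.* Let $\tau\le2$ be the number of open ends of $W$. A triangle lying strictly inside $W$, next to a pentagon, has a major base vertex by Lemma 3(c). By R2, that pentagon is paid only if another leaning triangle raises its weight to 4.

First suppose that $W$ contains two non-conflicting items. Such items cannot have weights 3 and 4, and a hexagon with a tied end also gives the detour 3. So a hexagon in $W$ conflicts with every pentagon and is the only hexagon. Two pentagons at a silent vertex can both be given weight 4, so they are the only items. Finally, `ptptptpt` gives the detour 7.

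Hence, up to reversal and a letter `t` at either end, $W$ is `pp`, `php`, `pthp` or `ptptp`, and costs at most $2+\tau$. The only other possibility is `ptptptp`, which costs 3. In all these cases $0,\dots,6$ are detours. So $W$ is the only run, and its $\tau$ credits suffice.

Otherwise $W$ is in the following table, up to reversal, and it gives the detours $0,\dots,r$.

| $W$ | $r$ | cost at most |
|---|---|---|
| `tp` | 3 | $\frac32$ |
| `tp`, a sponsor with far triangle | 4 | $\frac52$ |
| `tpt` | 3 | 2 |
| `ptp`, no pentagon paid | 3 | 1 |
| `ptp` otherwise, or `pth` | 4 | 2 |
| `tptp` | 4 | $\frac52$ |
| `tptpt` | 4 | 3 |
| `tph`, `tpth`, `tpht` | 5 | 3 |
| `tph`, `tpht` with a far triangle | 6 | $2+\tau$ |

Suppose that another run contains an item. Then $r=3$, the other run is `p` or also has $r=3$, and there is no third run. Each of the two runs costs at most $\frac32$, except `tpt`. If exactly one is `tpt`, one of its ends brings a credit. If both are, three edges remain, and there are two credits.

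So the other runs are $j\le6-r$ single triangles. If $j=0$ we are done by the table and the $\tau$ credits. If $j\ge1$ there are $j+1$ credits, so the net cost is at most $\mathrm{cost}(W)+(j-1)/2$. This is at most 3, except for `tptpt` with $j=2$. For `tpt` it is less than 3 unless $j=3$.

In these two cases $k=5$, so two triangles share a vertex $v$. Neither of them is adjacent to a pentagon at $v$, since that triangle, the pentagon and three more triangles would give the detour 7. So $v$ gives $N$ at least 1, by R0(b) and R0(c). The remaining credits can be taken at triangles that do not contain $v$. This saves another $\frac12$. ∎

### 3.4 Verification for long inner faces

**Lemma 12.** *Every inner face $F$ of length $\ell\ge11$ ends with non-negative charge.*

*Proof.* Let the *cost* of $F$ be what it gives minus what it receives, and let $\rho$ be its total payment under R6. We must show that the cost is at most $\ell-6$. We start with four facts.

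**(F1)** $\rho\le k/2$. Indeed, charge each payment to a suitable triangle of its edge. A triangle is then charged one payment of $\frac12$, or at most two of $\frac14$.

**(F2)** The triangle of a sponsor is at an end of its run. If the sponsor is followed by `h` in its run, this triangle is not a triangle of an edge `n`. Otherwise the 9-face, the pentagon and the hexagon would have boundary 16.

**(F3)** A letter `n` conflicts with at most one sponsor. Indeed, R6 excludes two sponsors that both conflict with it through their triangles. If one does so and the other is consecutive to `n`, then the 9-face, the two pentagons and the triangle of the second sponsor have boundary 16.

**(F4)** A payment under R5 corresponds to a subword `tptp`. Its second `t` is the triangle at the weak vertex, and its first `p` is the deficient pentagon. By Lemma 4(b), the first `t` is at an end of the run, and no `p` belongs to two such payments.

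By (F4), if there is no sponsor then the cost is at most $(\ell+k)/2$.

*Step 1: comparing payments with gains.* Let $q$ be the sum of the last column of the dictionary over all items, plus $\frac12$ for each payment under R5 and $\frac12$ for each `tt`.

*Mark* the vertex between a sponsor and an `h` that follows it in its run. In (F4), if the second `p` has only one tied end, mark its other end. Let $\sigma$ be the number of marks.

If two letters `n` are separated by a side of $H_7$, discard the `p` between them. The conflict graph is now a union of paths or a single cycle. If it is a cycle, also discard an item of minimum gain, and call that gain $g$. Otherwise put $g=0$.

Choose at random one of the two color classes of the remaining paths. Add to it every sponsor that conflicts with nothing, and every sponsor followed by `h` in its run. By (F2), the latter conflict only with that `h`.

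Define the *balance* of an item as its expected gain minus twice its share of $q$. The balances are:

- at least 0 for `tt`, and for a `p` that is not a sponsor;
- $\frac12$ for a `p` with two tied ends, unless it was discarded;
- $\frac12$ for an `h` with a tied end, and 1 for any other `h`;
- at least $\frac32$ for `n`, and at least 2 if it is adjacent to only one triangle of $F$.

A sponsor that conflicts with nothing has balance 0. A sponsor followed by `h` has balance $-1$, which is covered by $\frac12$ from that `h` and $\frac12$ from the mark. A sponsor that conflicts with an `n` has balance at least $-\frac32$. If it was discarded between two letters `n`, its balance is $-3$. By (F3), these deficits are covered by the letters `n`.

Each payment under R5 needs 1. It takes $\frac12$ from its first `p`, and $\frac12$ from its second `p` or from the mark. Breaking the cycle loses $g/2$.

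So some choice has total gain $\Gamma\ge2q-(\sigma+g)/2$. Put $r=k+\Gamma$, and let $z$ be the number of cuts and subwords `tt`. Since $\Gamma$ and $2q$ are integers,
$$\mathrm{cost}\le k+q-\frac z2\le\frac r2+\frac12\Big\lfloor\frac{2k+\sigma+g}{2}\Big\rfloor-\frac z2. \tag{2}$$
Count the ends of the edges `t` and the marked vertices. By Lemma 4(b), a vertex counted twice is a cut or the middle of `tt`. Hence $2k+\sigma\le\ell+z$.

*Step 2: $k\ge5$ and $\ell\le127$.* Then $\ell\geq17$, since $0,\dots,k$ are detours. Add the chosen items one at a time, each hexagon before its sponsors. Each step raises the total gain by at most $6\le k+1$. By Lemma 9, all of $0,\dots,r$ are detours. So $\ell+r$ is smaller than the next power of 2.

If $g=0$, then (2) bounds the cost by $r/2+\lfloor\ell/2\rfloor/2$. This is

- at most 11 for $\ell=17$, where $r\le14$;
- at most $\ell-7$ for $18\le\ell\le31$, where $r\le 31-\ell$;
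- at most $\ell-8$ for $\ell\ge33$, where $r\le\ell-3$.

Now suppose that the conflict graph is a cycle. It has at least five items. For $\ell\ge33$, the term $g\le6$ adds at most $\frac32$. For $\ell\le31$, two non-conflicting letters `n` would give a 32-cycle. So $g\le4$, which adds at most 1.

It remains to show that $2k+\sigma+g\le17$ when $\ell=17$. By (F2), all marks come from R5.

- Let $k\le6$. If there is a mark, then $g=1$ and $\sigma\le3$ by (F4). Otherwise $\sigma=0$ and $g\le4$.
- Let $k\ge7$. Suppose that there is a letter `n`. At least $12-k$ other letters are items that do not conflict with it. Taking it together with every second one of them gives all detours up to $k+5+\lceil(12-k)/2\rceil\ge15$, and hence a 32-cycle. So there is no `n`. Then there is no payment under R5 and no `tt`, so $\sigma=0$ and $k\le8$. If $k=7$, then $g\le3$. If $k=8$, then `tpt` occurs and $g=1$.

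*Step 3: $k\le4$ and $\ell\le127$.* First suppose that there is a sponsor. Apply Step 1 with the letters `n` treated as `o`. By (F2), $g=0$ and every sponsor is chosen. A sponsor with its triangle, and with the following hexagon if that is chosen, gives an interval of detours containing $0,\dots,3$. Every other item adds at most 4. So again $0,\dots,r$ are all detours.

Each mark belongs to its own triangle, which is charged nothing in (F1). So $\sigma/4+\rho\le k/2$, and the cost is at most $r/2+k$. For $\ell\ge17$ this is at most $(\ell-3)/2+4\le\ell-6$. For $\ell\le15$ we have $k+2\le r\le4$, so the cost is at most 4.

Now suppose that there is no sponsor. The bound $(\ell+k)/2$ suffices if $\ell\ge17$. For $\ell\le15$ we have $k\le15-\ell$. The bound then also suffices for $\ell\in\{14,15\}$, for $\ell=13$ with $k\le1$, and for $\ell=12$ with $k=0$. Three cases remain.

- *$\ell=13$ and $k=2$.* Since 3 is not a detour, both triangles are runs by themselves. Their open ends give at least three distinct cuts or letters `o`, `n`. So the cost is at most $2+\rho+\frac82\le7$.
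- *$\ell=12$ and $1\le k\le3$.* Since 4 is not a detour, there is no `h`, and each pentagon is adjacent to every triangle of $F$. So there are at most two pentagons, and the cost is at most $k+\rho+\frac32\le6$.
- *$\ell=11$.* Here 5 is not a detour. Note also that `ppp` never occurs.
  - If $k=0$, the hexagons have no triangles and there are at most seven letters `p`. The cost is at most $\frac92$.
  - If $k=1$, the eight edges disjoint from the triangle are `p` or `o`, and at least two are `o`. The cost is at most 5.
  - If $k=2$, there is no `h` and there are at most two letters `p`. The cost is at most $2+\rho+\frac32\le\frac92$.
  - If $k=3$, no `p` or `h` is paid by R2 or R3. The cost is at most $3+\rho+\frac12\le5$.
  - If $k=4$, the only items are letters `n`. A 9-face among them is adjacent to only one triangle of $F$. So each `n` that conflicts with another one costs $\frac14$. If $\rho>1$, there are three pairwise non-conflicting letters `n`. Each gives the detour 7, using one triangle in the case of a 10-face. Together they give a 32-cycle. So the cost is at most 5.

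*Step 4: $\ell\ge129$.* Count in twentieths, and allow 19 units per edge. The edges that cost more than 10 units form strings `t`, `tt` and `tp`, the last being a sponsor with its triangle. These strings are separated by cheaper edges and by cuts, each of which can spare 4 units to either side. A string exceeds its allowance by at most 2 units, with two exceptions.

A triangle that carries a payment under R5 exceeds it by 11. It takes 9 from the unpaid `p` next to it, and the rest from its other side.

A sponsor with a far triangle exceeds it by 12. It takes 4 at its `p` end and 8 at its `t` end. An edge `o` can spare these 8 units. So can a cut, by R0(b) and R0(c). So can an edge `n`, because by (F3) the string on its other side needs at most 1.

Thus the cost is at most $19\ell/20\le\ell-6$. ∎

### 3.5 Verification for the outer face

**Lemma 13.** *The outer face ends with non-negative charge, and some vertex or face ends with positive charge.*

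*Proof.* Label the outer edges as before. The face $O$ has 1 unit for each edge, and we call the unspent part of this unit the *saving* of the edge. Two kinds of payment exceed the unit, each by $\frac12$.

A payment under R5 uses half of the saving of the edge of the deficient pentagon that has two tied ends.

Consider a sponsor $x_4x_5$ with a far triangle. Let $y$ be the apex of the triangle on $x_3x_4$.

- If $d(y)=2$, the edge $x_2x_3$ is outer, and we use $\frac12$ of its saving. If it is used twice, then both its ends are tied and it saves 1.
- If $d(y)=3$, we use $\frac12$ of the saving of the next outer edge, which is `o` or `n`. By R6, an edge `n` is used at most once.
- If $y$ is major, we use $\frac14$ received by R0(c), and half of what $O$ receives from $y$ by R0(b).

So $O$ ends with non-negative charge.

Now suppose that all charges end at zero. Then every saving, and everything that $O$ receives, is used up. By (1), $K$ has exactly three vertices of degree 2. Call a copy of $H_7$ an *ear* if both its sides of length 2 are outer.

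An outer major vertex that is not silent for $O$ must be the vertex $y$ of two sponsors. It has degree 4 by Section 3.1.

*Every outer sponsor $x_4x_5$ belongs to an ear.* By the previous remark, $x_5$ is minor. Suppose that $d(x_5)=3$. The next outer edge must then be an `n` that is used, at its other end, by a second sponsor. The 9-face, the two pentagons and the triangle of the first sponsor have boundary 16, as in (F3). They form a disc because the apex of that triangle is minor or is one of the vertices of degree 4 just described. So $d(x_5)=2$. The edge $x_5x_1$ has an unused saving unless it is a sponsor too, and this gives an ear.

Since $K\ne H_7$, no ear has an apex of degree 2. Hence the edges of ears are the only outer edges `p`, and there are no outer edges `h`.

*Every outer edge `t` belongs to an ear.* Otherwise, since $K\ne H_3$, some triangle outside the ears is followed at a vertex of degree 3 by an edge `o` or `n`. That edge must be an `n` with an ear at its other end. Its 9-face has a run `tpt`, and by R6 the run of our triangle contains no pentagon. By Case 4 of Lemma 11, all the other runs are then single triangles. So the 9-face ends with positive charge, a contradiction.

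Thus the outer cycle consists of ears and of edges `o` or `n`, each with an ear at one end at least. If two such edges met at a vertex of degree 3, both would be `n`, and two 9-faces would be adjacent. So $K$ is a single inner face $A$ with ears attached.

Count the vertices of degree 2. Either there are three ears, or there are two ears and one further vertex of degree 2 between them. In the first case $9\le|A|\le12$ and $0,\dots,9$ are detours, which gives a 16-cycle. In the second case $|A|=8$, which is bad, or $|A|=9$ and $K=H_{15}$. This is a contradiction. ∎

By Section 3.1 and Lemmas 8 and 10 to 13, all final charges are non-negative and one of them is positive. This contradicts (1), and completes the proof of Theorems 3 and 2.

## 4 Discussion on Theorem 2

The length 32 cannot be left out. Exoo [4] replaced each vertex of the truncated icosahedron by a copy of $H_7$, and obtained a 3-connected cubic planar graph with no cycle of length 4, 8 or 16. So the best bound on $m$ in Theorem 2 is 5, 6 or 7, and we do not determine which.

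The lengths 64 and 128 enter our proof only through Lemma 12, for faces of length at least 33. Step 4 there bounds the cost by $19/20$ per edge without using any bad cycle through the face. Rules with a cost of at most $9/11$ per edge would give $m\le5$.

Planarity is used in two places. One is Euler's formula. The other is Lemma 2, which ensures that the detours offered by different neighbors of a face can be combined. Our method gives nothing for general graphs, for which the conjecture remains open.
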